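\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A short proof of the quadratic isoperimetric inequality]
{A short proof of the quadratic isoperimetric inequality for mapping tori
of one-ended hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: We give a short proof of Sun's theorem that every mapping
torus of a one-ended torsion-free hyperbolic group has at most quadratic Dehn
function. Loops are filled directly in the suspended JSJ splitting, without
relative hyperbolicity or the Bridson--Groves theorem.

\section{Introduction}

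The Dehn function of a finitely presented group records how many relators are
needed to fill a loop of given length. It is linear exactly for hyperbolic
groups, and at least quadratic for all other groups \cite{Gr87}. A quadratic
isoperimetric inequality is therefore the best one can hope for in a class of
groups whose members may contain $\Z^2$.

Mapping tori of hyperbolic groups form such a class. For closed hyperbolic
surfaces, the quadratic bound follows from the theory of automatic groups
\cite{ECH}. For free groups, it is due to Macura \cite{Mac} when the
automorphism grows polynomially, and to Bridson and Groves \cite{BG} in
general. Sun \cite{Sun} asked whether it holds for every hyperbolic group, and
proved the following theorem. Our purpose is to give a simpler proof.

\begin{theorem}[Sun]\label{main}
For every automorphism $\varphi$ of a one-ended torsion-free hyperbolic group
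$G$, the group $M_\varphi=G\rtimes_\varphi\Z$ satisfies a quadratic
isoperimetric inequality.
\end{theorem}

Sun reduces the theorem to the case of Dehn twists, using results of Dahmani
and Krishna \cite{DK}, Farb \cite{Farb} and Levitt \cite{Lev}. That case is then
reduced to the Bridson--Groves theorem by sliding edges, estimating relative
areas and rearranging van Kampen diagrams.

We make neither reduction. Beyond textbook facts, we use the JSJ splitting of
$G$ and Thurston's theorems on surface homeomorphisms. They show that a finite
index subgroup of $M_\varphi$ is a graph of groups with edge groups $\Z^2$ and
nonpositively curved vertex groups. The proof then rests on two observations.
First, the edge groups are undistorted. Hence a suitable triangle of perimeter
$n$ can be cut along straight paths of length $O(n)$ in the edge groups, and all
but four of the pieces are quadrilaterals. Second, straight paths fellow travel
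in the vertex groups. Hence a quadrilateral that contains $m$ edges of the
triangle has area $O((m+1)n)$. These areas add up to $O(n^2)$. The estimates
hold however the vertex groups are glued, so Dehn twists never have to be
analyzed.

Several of the ideas come from earlier work. The splitting of $M_\varphi$ is
well known; see \cite{GL,DK,BFW,Mar}. The closest result to our filling argument
that we know is that of Munro and Petyt \cite[Section 6]{MP}: tubular groups
(vertex groups $\Z^2$, edge groups $\Z$) with undistorted vertex groups have
quadratic Dehn function. The general estimate for graphs of groups of Llosa
Isenrich and Weis \cite[Theorem B]{LW}, together with our first observation,
would give a cubic bound. The retraction that proves the first observation is a
special case of Mitra's construction \cite{Mit}. Slicing the region between
fellow travelling paths is the usual argument for combable groups \cite{ECH},
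and the dyadic subdivision of a loop into triangles is a standard device; see
\cite{Gr93,You}.

Section~\ref{prelim} states the results we quote. Section~\ref{quads} estimates
the area of a quadrilateral in a vertex group. Section~\ref{paths} shows that
the edge groups are undistorted and uses this to remove backtracking from paths.
Section~\ref{proof} fills triangles, and then arbitrary loops.

\section{Preliminaries}\label{prelim}

Our general reference is \cite{BH}. Constants implicit in $O(\cdot)$ depend
only on the groups, presentations and homomorphisms that have been fixed.

\subsection{Hyperbolic and CAT(0) groups}

A geodesic space is \emph{$\delta$-hyperbolic} if the map from each geodesic
triangle to its comparison tripod decreases distances by at most $\delta$. In
particular, each side lies in the $\delta$-neighborhood of the other two. By the
Morse lemma, a quasigeodesic and a geodesic with the same endpoints are at
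Hausdorff distance bounded in terms of $\delta$ and the quasigeodesic constants.
In a torsion-free hyperbolic group, abelian subgroups are cyclic, and
$j\mapsto c^j$ is a quasigeodesic for each $c\ne1$.

A \emph{CAT(0) group} is a group that acts properly and cocompactly by
isometries on a CAT(0) space. In such a space, the distance between two constant
speed geodesics is a convex function \cite[II.2.2]{BH}. By the flat torus
theorem, each subgroup $\Z^2$ of the group acts by translations on an
isometrically embedded Euclidean plane \cite[II.7.1]{BH}.

\subsection{Dehn functions}

The \emph{area} of an edge loop in a simply connected combinatorial $2$-complex
is the least number of $2$-cells in a van Kampen diagram for it. The fundamental
group of a finite $2$-complex satisfies a \emph{quadratic isoperimetric
inequality} if loops of length $n$ in the universal cover have area $O(n^2)$.
This does not depend on the complex, and it holds for a group if and only if it
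holds for a finite index subgroup.

It holds for CAT(0) groups \cite[III.$\Gamma$.1.6]{BH}. It also holds for
$K\times\Z$ with $K$ hyperbolic: collect the letters from $\Z$ using at most
$n^2$ commutators, and fill the remaining word in $K$.

\subsection{Mapping torus}

Let $G$ and $\varphi$ be as in Theorem~\ref{main}, and write
\[
M=M_\varphi=\langle G,t\mid t^{-1}gt=\varphi(g),\ g\in G\rangle .
\]
Replacing $\varphi$ by a positive power replaces $M$ by a finite index subgroup,
so we are free to do so. We quote two structure theorems.

\begin{theorem}[Refined JSJ splitting]\label{jsj}
After $\varphi$ is replaced by a positive power, $M$ acts without inversions on
a tree $T$, possibly a point, with the following properties.
\begin{enumerate}
\item The graph $G\backslash T$ is finite, and every vertex or edge $x$ of $T$
is fixed by some $t_x\in Gt$.
\item The edge stabilizers $G_e$ in $G$ are infinite cyclic, and the vertex
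stabilizers $G_v$ are hyperbolic.
\item Conjugation by $t_v$ on $G_v$ is either inner, or induced by a
pseudo-Anosov homeomorphism of a compact surface with fundamental group $G_v$.
\end{enumerate}
\end{theorem}

See \cite[Section 2.4.2]{DK} or \cite[Proposition 3.3]{CHHL}. The tree is the
canonical JSJ tree \cite{Bow}, \cite[Section 5]{Lev}, with its surface vertices
split along Nielsen--Thurston reducing curves \cite{Th88}. For a closed surface
group one starts from a single surface vertex. The vertex groups are
quasiconvex, hence hyperbolic, because the edge groups are quasiconvex
\cite[Proposition 1.2]{Bow}.

\begin{theorem}\label{pa}
The mapping torus of a pseudo-Anosov homeomorphism of a compact surface has
CAT(0) fundamental group.
\end{theorem}

Indeed, by Thurston's hyperbolization theorem \cite{Th86,Otal}, this group acts
properly on $\mathbb H^3$ with finite covolume. (In the nonorientable cases,
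apply the theorem to a finite cover and use Mostow--Prasad rigidity.) Removing
an invariant family of disjoint open horoballs at the cusps, if there are any,
leaves a CAT(0) space with a cocompact action \cite[II.11.27]{BH}.

The stabilizer of $x$ in $M$ is $M_x=G_x\rtimes\langle t_x\rangle$. After
squaring $\varphi$ once more, $t_e$ centralizes $G_e\cong\Z$. Thus $M$ is the
fundamental group of a finite graph of groups $Y$ in which
\begin{itemize}
\item[(E)] each edge group is $G_e\times\langle t_e\rangle\cong\Z^2$;
\item[(V)] each vertex group is either CAT(0), or of the form $K\times\Z$ with
$K$ torsion-free hyperbolic.
\end{itemize}

\subsection{Graphs of groups}\label{complex}

For an oriented edge $e$ of $Y$ with origin $v$, let $\bar e$ be its reverse and
let $\iota_e\colon\Z^2\to M_v$ be the edge map. Choose a finite presentation of
each $M_v$ having, for each such $e$, two generators $a_e,b_e$ that represent
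the images of the standard basis. Join the presentation complexes by the edges
of $Y$. For each edge attach two squares, along $a_e\,e\,a_{\bar e}^{-1}\,\bar e$
and $b_e\,e\,b_{\bar e}^{-1}\,\bar e$. This finite complex has fundamental group
$M$. Let $X$ be its universal cover and $d_X$ the metric on the $1$-skeleton.

By Bass--Serre theory, $X$ consists of Cayley complexes $X_v$ of the vertex
groups, one for each vertex $v$ of $T$, together with the lifts of the edges of
$Y$ and of the squares. We call the lifts of the edges of $Y$ \emph{bridges}.
Each bridge lies over an edge of $T$. Given an oriented edge of $T$ with origin
$v$ and image $e$ in $Y$, the initial points of the bridges over it form one
left coset of $\iota_e(\Z^2)$ in $X_v$.

\section{Operations on quadrilaterals}\label{quads}

Throughout this section, $H$ is a group as in (V) and
$\iota,\iota'\colon\Z^2\to H$ are embeddings. We fix a finite presentation of
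$H$ whose generators include both images of the standard basis, and write $d$
for the word metric.

\subsection{Straight paths}

For $z=(p,q)\in\Z^2$ and $s\in[0,1]$, put
\[
\|z\|=|p|+|q|,\qquad z_s=(\lfloor sp\rfloor,\lfloor sq\rfloor).
\]
Both coordinates of $z_s$ are monotone in $s$. So there is a lattice path of
length $\|z\|$ from $0$ to $z$ that visits the points $z_s$ in order. Fix one,
and let $w_z$ be the word that it spells. Its subpath from $z_s$ to $z_{s'}$ has
length at most $|s-s'|\,\|z\|+2$. A path labeled $\iota(w_z)$ in the Cayley
graph of $H$ is called \emph{straight}.

\begin{lemma}\label{fellow}
There is a constant $C$ such that, for all $g,g'\in H$ and $z,z'\in\Z^2$, the
function $D(s)=d\bigl(g\iota(z_s),g'\iota'(z'_s)\bigr)$ satisfies
\[
D(s)\le C\bigl(D(0)+D(1)+1\bigr)\qquad(0\le s\le1).
\]
\end{lemma}

\begin{proof}
We parametrize geodesics by $[0,1]$ at constant speed.

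Suppose that $H$ is CAT(0). Choose a point $o$ in a plane on which
$\iota(\Z^2)$ acts by translations. The translation vector is linear in $z$, so
$g\iota(z_s)o$ is within $O(1)$ of $\gamma(s)$, where $\gamma$ is the geodesic
from $go$ to $g\iota(z)o$. Define $o'$ and $\gamma'$ in the same way. By
convexity,
\[
d(\gamma(s),\gamma'(s))\le d(\gamma(0),\gamma'(0))+d(\gamma(1),\gamma'(1)).
\]
The lemma follows, since the orbit maps at $o$ and $o'$ are quasi-isometries at
bounded distance from each other.

If $H=K\times\Z$, we may estimate the distance in each factor separately. Both
factors are torsion-free hyperbolic. So it suffices to prove the inequality for
arbitrary homomorphisms $\iota,\iota'$ from $\Z^2$ to a torsion-free hyperbolic
group. In its Cayley graph, the displayed inequality holds for any two geodesics
up to an additive error $2\delta$. Indeed, if they have the same initial point
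or the same terminal point, it holds with error $\delta$ by comparison with a
tripod. In general, compare both with a geodesic from $\gamma(0)$ to
$\gamma'(1)$.

It remains to check that $\iota(z_s)$ is within $O(1)$ of $\gamma(s)$ when
$\gamma$ is a geodesic from $1$ to $\iota(z)$. The image of $\iota$ is cyclic,
so $\iota(z)=c^{\lambda(z)}$ with $\lambda\colon\Z^2\to\Z$ linear. We may assume
that $c\neq1$ and, inverting $c$ if necessary, that $k=\lambda(z)\ge0$. By the
Morse lemma, word lengths satisfy $|c^{i+j}|=|c^i|+|c^j|+O(1)$ for $i,j\ge0$.
Hence $|c^j|=\tau j+O(1)$, where $\tau=\lim|c^j|/j$. Take $j=\lfloor sk\rfloor$.
By the Morse lemma again, $c^j$ is within $O(1)$ of a point of $\gamma$. This
point and $\gamma(s)$ are both at distance $\tau sk+O(1)$ from $1$, so they are
within $O(1)$ of each other. Since $\lambda(z_s)=j+O(1)$, we are done.
\end{proof}

\subsection{Slicing}

A quadrilateral with two opposite straight sides can now be cut into small
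pieces.

\begin{lemma}\label{slice}
Let $\alpha,\beta$ be words such that
$\alpha\,\iota'(w_{z'})\,\beta^{-1}\iota(w_z)^{-1}$ is trivial in $H$. Put
$m=|\alpha|+|\beta|+1$ and $L=m+\|z\|+\|z'\|$. Then this word has area $O(mL)$.
\end{lemma}

\begin{proof}
Let $N=\lceil L/m\rceil\le2L/m$. For $0<j<N$, join the points with parameter
$s=j/N$ on the two straight sides by a geodesic. By Lemma~\ref{fellow}, these
geodesics have length $O(m)$. They cut the straight sides into subpaths of
length at most $m+2$. We obtain $N$ loops of length $O(m)$, and each has area
$O(m^2)$ by the quadratic isoperimetric inequality in $H$.
\end{proof}

\section{Operations on paths}\label{paths}

\subsection{Retraction onto an edge group}

We first show that the edge groups are undistorted in $M$, by projecting to the
cyclic edge group in each coset of $G$ as in \cite{Mit}.

\begin{lemma}\label{retract}
Suppose that $u\in Gt$ commutes with $c\in G\setminus\{1\}$. Then there is a
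retraction of $M$ onto $A=\langle c,u\rangle\cong\Z^2$ that is Lipschitz for the
word metrics of $M$ and $A$.
\end{lemma}

\begin{proof}
We work in a $\delta$-hyperbolic Cayley graph of $G$. Choose $Q$ so that
geodesics with endpoints in $\langle c\rangle$ stay within $Q$ of
$\langle c\rangle$. For $g\in G$, choose a nearest point
$\pi(g)\in\langle c\rangle$.

Every geodesic from $g$ to a point $x\in\langle c\rangle$ passes within
$R=Q+2\delta+1$ of $\pi(g)$. This is clear if $d(g,\pi(g))\le R$. Otherwise,
consider the point of $[g,\pi(g)]$ at distance $Q+\delta+1$ from $\pi(g)$. Its
distance from $\langle c\rangle$ is $Q+\delta+1$, so it is not within $\delta$
of $[\pi(g),x]$. It is therefore within $\delta$ of $[g,x]$.

The automorphism $\psi(g)=u^{-1}gu$ of $G$ is bi-Lipschitz and fixes
$\langle c\rangle$ pointwise. Let $g'$ be $\psi^{\pm1}(g)$, or $ga^{\pm1}$ for a
generator $a$ of $G$. We claim that
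\begin{equation}\label{step}
d(\pi(g),\pi(g'))=O(1).
\end{equation}
Take a geodesic from $g$ to $\pi(g')$; it passes within $R$ of $\pi(g)$. Apply
$\psi^{\pm1}$ to it in the first case, and prefix the edge from $g'$ to $g$ in
the second. The result is a uniform quasigeodesic from $g'$ to $\pi(g')$ that
passes within $O(1)$ of $\pi(g)$. By the Morse lemma, some point
$y\in[g',\pi(g')]$ is within $O(1)$ of $\pi(g)$. But $\pi(g')$ is also a nearest
point of $\langle c\rangle$ to $y$, so $d(y,\pi(g'))\le d(y,\pi(g))$. This
proves \eqref{step}.

Define $\rho\colon M\to A$ by $\rho(u^qg)=u^q\pi(g)$. It is the identity on $A$.
Right multiplication by $a^{\pm1}$ or $u^{\pm1}$ sends $u^qg$ to $u^qga^{\pm1}$
or $u^{q\pm1}\psi^{\pm1}(g)$. By \eqref{step}, this changes the exponent of $c$
in $\rho(u^qg)$ by $O(1)$, and it changes the exponent of $u$ by at most $1$.
Hence $\rho$ is Lipschitz.
\end{proof}

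By (E), the lemma applies to every edge group. Since $M$ acts freely and
cocompactly on $X$, there is a constant $B\ge1$ such that
\begin{equation}\label{undistorted}
\|z\|\le B\,d_X\bigl(x,x\iota_e(z)\bigr)
\end{equation}
whenever $z\in\Z^2$ and $x$ is the initial point of a bridge labeled $e$.

\subsection{Reduction}

\begin{definition}
An edge path in $X$ is \emph{reduced} if its projection to $T$ crosses each edge
at most once, and so traces a geodesic of $T$.
\end{definition}

\begin{lemma}\label{reduce}
Any two vertices $x,y$ of $X$ are joined by a reduced path of length at most
$B\,d_X(x,y)$.
\end{lemma}

\begin{proof}
Follow a geodesic from $x$ to $y$. On reaching a bridge, check whether the
geodesic later crosses the same edge of $T$ again. If not, cross the bridge. If
so, the next crossing is in the opposite direction, because $T$ is a tree. The
subpath that begins with the first of these two bridges and ends with the second
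then has its endpoints in one coset of some $\iota_e(\Z^2)$. Replace it by the
straight path in that coset, and continue from its endpoint.

The replaced subpaths do not overlap, and by \eqref{undistorted} each is
lengthened by a factor of at most $B$. The new subpaths contain no bridges. Each
bridge that we keep is the geodesic's last crossing of the corresponding edge of
$T$, so the resulting path is reduced.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection{Triangles}

\begin{proposition}\label{triangle}
A loop of length $n$ in $X$ that is a concatenation of three reduced paths has
area $O(n^2)$.
\end{proposition}

\begin{proof}
Number the three sides. They project to the sides of a geodesic triangle in $T$,
whose union is a possibly degenerate tripod $\Theta$. Each edge of $\Theta$ is
crossed by exactly two sides, once by each. In particular, $\Theta$ has at most
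$n/2$ edges.

Fix an oriented edge of $\Theta$, with image $e$ in $Y$. The two bridges of the
loop over it have initial points $x$ and $x\iota_e(z)$, where we take $x$ on the
side with the smaller number. By \eqref{undistorted}, $\|z\|\le Bn$. Join the
two bridges by the strip of $\|z\|$ squares whose long sides are the straight
paths labeled $\iota_e(w_z)$ and $\iota_{\bar e}(w_z)$. Doing this once for each
edge of $\Theta$ uses $O(n^2)$ squares.

The strips cut the triangle into loops $\ell_v$ in $X_v$, one for each vertex
$v$ of $\Theta$. The loop $\ell_v$ consists of the subpaths of the triangle in
$X_v$, of total length $n_v$ say, alternating with one straight path for each
edge of $\Theta$ at $v$. Since $\Theta$ is a tree, diagrams for the loops
$\ell_v$ can be glued to the strips to form a diagram for the triangle.

At most four vertices $v$ are the center of $\Theta$ or the image of a corner.
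For these, $\ell_v$ has length at most $n+3Bn$, so it has area $O(n^2)$ in
$X_v$.

Every other vertex $v$ is interior to a leg of $\Theta$, and both edges at $v$
are crossed by the same two sides. Thus $\ell_v$ is a quadrilateral in which two
straight paths run from one of these sides to the other. Lemma~\ref{slice}
applies with $m=n_v+1$ and $L=O(n)$, and gives area $O((n_v+1)n)$. The constant
is uniform because $Y$ is finite. Finally, $\sum_v(n_v+1)=O(n)$, so the total
area is $O(n^2)$.
\end{proof}

\subsection{General case}

It remains to subdivide an arbitrary loop into such triangles.

\begin{restated}
For every automorphism $\varphi$ of a one-ended torsion-free hyperbolic group
$G$, the group $M_\varphi$ satisfies a quadratic isoperimetric inequality.
\end{restated}

\begin{proof}
Pass to a power of $\varphi$ and construct $X$ as in Section~\ref{prelim}.
Consider a loop of length $n\ge1$ in $X$, with vertices $x_0,\dots,x_n=x_0$.
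Choose $k\ge1$ with $n\le2^k\le2n$, and put $x_i=x_0$ for $n<i\le2^k$.

For $0\le j\le k$ and $0\le i<2^{k-j}$, Lemma~\ref{reduce} provides a reduced
path $\gamma_{j,i}$ from $x_{i2^j}$ to $x_{(i+1)2^j}$ of length at most $B2^j$.
For $j=0$ we take the edges of the loop, followed by constant paths. For $j=k$
we take the constant path.

For $j\ge1$, the triangle
$\gamma_{j-1,2i}\,\gamma_{j-1,2i+1}\,\gamma_{j,i}^{-1}$ has length at most
$B2^{j+1}$, so it has area $O(4^j)$ by Proposition~\ref{triangle}. These
triangles together fill the loop. Its area is therefore at most
\[
\sum_{j=1}^k2^{k-j}\,O(4^j)=O(4^k)=O(n^2).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFW} M. Bestvina, K. Fujiwara and D. Wigglesworth,
\emph{The Farrell--Jones conjecture for hyperbolic-by-cyclic groups},
arXiv:2105.13291.

\bibitem{Bow} B. H. Bowditch,
\emph{Cut points and canonical splittings of hyperbolic groups},
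Acta Math. \textbf{180} (1998), 145--186.

\bibitem{BG} M. R. Bridson and D. Groves,
\emph{The quadratic isoperimetric inequality for mapping tori of free group
automorphisms}, Mem. Amer. Math. Soc. \textbf{203} (2010), no. 955.

\bibitem{BH} M. R. Bridson and A. Haefliger,
\emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CHHL} R. Coulon, A. Hilion, C. Horbez and G. Levitt,
\emph{PolExp growth for automorphisms of toral relatively hyperbolic groups},
arXiv:2512.05569.

\bibitem{DK} F. Dahmani and S. Krishna M S,
\emph{Relative hyperbolicity of hyperbolic-by-cyclic groups},
Groups Geom. Dyn. \textbf{17} (2023), 403--426.

\bibitem{ECH} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy,
M. S. Paterson and W. P. Thurston,
\emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{Farb} B. Farb, \emph{Relatively hyperbolic groups},
Geom. Funct. Anal. \textbf{8} (1998), 810--840.

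\bibitem{GL} F. Gautero and M. Lustig,
\emph{Relative hyperbolization of (one-ended hyperbolic)-by-cyclic groups},
Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 595--611.

\bibitem{Gr87} M. Gromov, \emph{Hyperbolic groups},
Essays in group theory, Springer, 1987, 75--263.

\bibitem{Gr93} M. Gromov, \emph{Asymptotic invariants of infinite groups},
London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{Lev} G. Levitt,
\emph{Automorphisms of hyperbolic groups and graphs of groups},
Geom. Dedicata \textbf{114} (2005), 49--70.

\bibitem{LW} C. Llosa Isenrich and J. Weis,
\emph{A Brown theorem for Dehn functions of graphs of groups},
arXiv:2608.07191.

\bibitem{Mac} N. Macura,
\emph{Quadratic isoperimetric inequality for mapping tori of polynomially
growing automorphisms of free groups},
Geom. Funct. Anal. \textbf{10} (2000), 874--901.

\bibitem{Mar} A. Martino,
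\emph{The conjugacy problem in cyclic extensions of one-ended hyperbolic
groups}, arXiv:2608.08595.

\bibitem{Mit} M. Mitra,
\emph{Cannon--Thurston maps for trees of hyperbolic metric spaces},
J. Differential Geom. \textbf{48} (1998), 135--164.

\bibitem{MP} Z. Munro and H. Petyt,
\emph{Coarse obstructions to cocompact cubulation}, arXiv:2407.09275.

\bibitem{Otal} J.-P. Otal,
\emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de
dimension 3}, Ast\'erisque \textbf{235} (1996).

\bibitem{Sun} Q. Sun,
\emph{Quadratic isoperimetric inequality for mapping tori of hyperbolic groups},
arXiv:2312.08954.

\bibitem{Th88} W. P. Thurston,
\emph{On the geometry and dynamics of diffeomorphisms of surfaces},
Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem{Th86} W. P. Thurston,
\emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds
which fiber over the circle}, arXiv:math/9801045.

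\bibitem{You} R. Young, \emph{The Dehn function of $\mathrm{SL}(n;\Z)$},
Ann. of Math. (2) \textbf{177} (2013), 969--1027.

\end{thebibliography}

\end{document}
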